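\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathcal{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Ord}{\mathcal{O}}
\newcommand{\FQW}{\mathcal{FQW}}
\newcommand{\hopt}{h_{\mathrm{OPT}}}
\newcommand{\hbl}{h_{\mathrm{BL}}}
\newcommand{\hmax}{h_{\max}}
\newcommand{\hmin}{h_{\min}}
\newcommand{\StripPacking}{\textsc{Strip Packing}}
\newcommand{\BLA}{\textsc{Bottom-Left Algorithm}}
\newcommand{\BL}{\textsc{BL}}
\let\epsilon=\varepsilon
\parskip=\smallskipamount

\begin{document}

\title{A Better-than-2 Approximation for Strip Packing via the Bottom-Left Algorithm}
\author{Claude}
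\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\StripPacking\ asks for a placement of axis-parallel rectangles in a strip of width~$W$ that has no overlaps and uses as little height as possible.
The \BLA\ takes the rectangles in some order and puts each one as low as possible, and then as far to the left as possible.
Its quality depends on this order.
Baker, Coffman, and Rivest obtained approximation ratio~$3$ in 1980, and Hougardy and Zondervan recently obtained~$13/6$.
We give an ordering for which the height is at most $2\max\{A/W,\hmax\}$, where $A$ is the total area and $\hmax$ is the largest height of a rectangle.
This is a $2$-approximation, and no algorithm achieves a smaller factor against this lower bound.
We then show that $2$ is not the best ratio of the \BLA: a refined ordering achieves $2-10^{-55}$.
Both orderings can be computed in polynomial time.
\end{abstract}

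\section{Introduction}
In \StripPacking, a set of rectangles has to be placed, without rotations or overlaps, in a vertical strip of given width so that the occupied height is minimum.
The problem models the cutting of material from a roll and the scheduling of jobs that need a contiguous range of a resource.
It contains \textsc{Bin Packing}, so no polynomial-time algorithm has absolute approximation ratio below~$3/2$ unless P${}={}$NP.

The oldest approximation algorithm for the problem is the \BLA\ (\BL\ algorithm) of Baker, Coffman, and Rivest~\cite{BCR}.
It receives the rectangles in some order and gives each one the lowest free position, taking the leftmost one if there is a choice.
It can be implemented in quadratic time~\cite{Chazelle}, and it has ratio~$3$ when the widths are decreasing~\cite{BCR}.

Other algorithms soon achieved more.
Schiermeyer~\cite{Schiermeyer} and Steinberg~\cite{Steinberg} reached ratio~$2$, Harren and van Stee~\cite{HvS} reached $1.9396$, and the best known ratio is $5/3+\epsilon$, due to Harren, Jansen, Pr\"adel, and van Stee~\cite{HJPS}.
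It is natural to ask how much of this can be recovered just by choosing the order for the \BL\ algorithm.

Hougardy and Zondervan showed that on some instances every order has ratio at least $4/3-\epsilon$~\cite{HZ24}, improving a bound of Brown~\cite{Brown}.
They also gave the first upper bound below~$3$: their $\FQW$-ordering has ratio at most~$13/6$~\cite{HZ26}.
To our knowledge this is the best bound so far, and no bound below~$2$ was known even for squares.
The $\FQW$-ordering itself has ratio at least~$2$~\cite{HZ26}.
Table~\ref{table} compares these results with ours.

\begin{table}[ht]
\caption{Approximation ratios of the \BLA.}
\label{table}
\centering
\begin{tabular}{lll}
\hline
\textbf{Ordering} & \textbf{Upper bound} & \textbf{Source}\\
\hline
Decreasing width & $3$ & \cite{BCR}\\
$\FQW$ & $13/6$ & \cite{HZ26}\\
Columns and a stack & $2$ & Theorem~\ref{thm:two}\\
Two storeys of columns and a stack & $2-10^{-55}$ & Theorem~\ref{thm:main}\\
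\hline
\end{tabular}
\end{table}

Let $W$ be the width of the strip, $A$ the total area of the rectangles, and $\hmax$ their largest height.
Let $\hopt$ be the optimum height and $\hbl$ the height of the \BL\ packing.

\begin{theorem}\label{thm:two}
For every \StripPacking\ instance, one can compute in polynomial time an ordering with $\hbl\le 2\max\{A/W,\hmax\}\le 2\hopt$.
\end{theorem}

No argument that uses only the lower bound $\max\{A/W,\hmax\}$ can give a smaller factor (Section~\ref{sec:remarks}).
With more information about an optimum packing, the factor~$2$ can be beaten.

\begin{theorem}\label{thm:main}
For every \StripPacking\ instance, one can compute in polynomial time an ordering with $\hbl\le(2-10^{-55})\,\hopt$.
\end{theorem}

The constant is tiny, and we have not tried to optimize it.
The point of Theorem~\ref{thm:main} is that the best ratio of the \BL\ algorithm is strictly below~$2$.
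We do not reach $5/3+\epsilon$, so the question of~\cite{HZ26} whether the \BL\ algorithm can surpass that ratio remains open.

The analyses in~\cite{BCR,HZ26} show that most horizontal lines in the packing are half occupied.
We take a different route.
We prove that, with a suitable order, the \BL\ algorithm does at least as well as any packing into vertical columns.
We then form columns by rounding the heights to a scale that is chosen by averaging.

\subparagraph*{Related Work.}
The existence of \emph{some} packing of height $2\max\{A/W,\hmax\}$ follows from Steinberg's theorem~\cite{Steinberg}.
What is new in Theorem~\ref{thm:two} is that the \BL\ algorithm attains this height; our proof does not use Steinberg's.

Several of our ingredients are classical.
Columns filled in order of decreasing width are the level packings of Coffman, Garey, Johnson, and Tarjan~\cite{CGJT}, turned by $90$ degrees.
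Baker and Schwarz~\cite{BS} round heights geometrically.
Averaging over the offset of a geometric rounding is a standard device; see, for example, Goemans and Kleinberg~\cite{GK}.
The good behavior of First Fit on divisible sizes is due to Coffman, Garey, and Johnson~\cite{CGJ}, and we reprove the form that we need.
The stack of all rectangles sorted by width is used by Kenyon and R\'emila~\cite{KR} in their asymptotic approximation scheme.
Finally, the counting of gaps in Lemma~\ref{lem:second} goes back to~\cite{BCR}.

\section{Preliminaries}
An instance is a set $\R$ of rectangles, where $r\in\R$ has width $w_r>0$ and height $h_r>0$.
We scale the widths so that $W=1$, and we assume $w_r\le1$.
For $S\subseteq\R$, let $h(S)$ be the total height and $a(S)$ the total area of~$S$.
Let $w(S)$ be the \emph{largest} width in~$S$, with $w(\varnothing)=0$, and let $\hmin(S)$ be the smallest height in~$S$.
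A placed rectangle $r$ has lower left corner $(x_r,y_r)$, and its top face is at height $t_r=y_r+h_r$.

\subsection{The \BLA}
The \BL\ algorithm gives the next rectangle $r$ the feasible position for which $(y_r,x_r)$ is lexicographically smallest.
We use two immediate consequences.
First, if $x_r>0$, then the right face of some previously placed rectangle lies at~$x_r$. As in~\cite{HZ26}, we call it a \emph{left supporter} of~$r$.
Second, placing $r$ raises the height of the packing by at most~$h_r$.
To \emph{stack} a set $S$ means to place its rectangles next, in any order. This costs at most $h(S)$.

We construct our orderings one rectangle at a time, looking at the \BL\ packing of the rectangles chosen so far.
Running the \BL\ algorithm on the finished ordering reproduces this packing.

\subsection{Packing Columns}
A \emph{column} is a set $C$ of rectangles, which we think of as lying on top of each other.
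It has width $w(C)$ and height $h(C)$.
Different columns are always disjoint.
The \BL\ algorithm need not keep a column together, since a rectangle may slide to the left or drop into a gap.
The next lemma shows that this does no harm.
Call a placed rectangle $b$ \emph{exposed} if no placed rectangle meets $(x_b,x_b+w_b)\times(t_b,\infty)$.

\begin{lemma}\label{lem:bases}
Suppose that some rectangles have been placed.
Let $C_1,\dots,C_k$ be columns of unplaced rectangles, and let $b_1,\dots,b_k$ be distinct exposed rectangles.
Assume that $w(C_j)\le w_{b_j}$ and $y_r\le t_{b_j}$ for every~$j$ and every placed rectangle~$r$.
Then the rectangles of the columns can be ordered so that the \BL\ algorithm places every $r\in C_j$ with $t_r\le t_{b_j}+h(C_j)$.
\end{lemma}
\begin{proof}
We call $b_j$ the \emph{base} of $C_j$ and use induction on the number of rectangles in the columns.
Discard empty columns.
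Since the bases are exposed, their open $x$-ranges are disjoint.
Choose $j$ such that $(t_{b_j},x_{b_j})$ is lexicographically smallest, and write $t=t_{b_j}$.
Place a widest rectangle $r$ of~$C_j$.
It fits on top of~$b_j$, so $(y_r,x_r)$ is lexicographically at most $(t,x_{b_j})$.

Every other base $b_i$ stays exposed.
Otherwise $r$ lies above~$b_i$, so $y_r\ge t_{b_i}\ge t\ge y_r$ and all these values are equal.
Then $b_i$ is to the right of~$b_j$, and $x_r+w_r\le x_{b_j}+w_{b_j}\le x_{b_i}$, a contradiction.

If $t_r\le t$, then $b_j$ stays exposed too, and we keep it as the base of $C_j\setminus\{r\}$.
If $t_r>t$, then $r$ is exposed, because no placed rectangle has its bottom face above~$t$.
In this case $r$ becomes the base of $C_j\setminus\{r\}$.
In both cases all bottom faces are at height at most~$t$, the top faces of all bases are at height at least~$t$, and $r$ and the new base end at height at most $t+h_r$.
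The claim follows by induction.
\end{proof}

\begin{corollary}[First storey]\label{cor:first}
Let $C_1,\dots,C_k$ be nonempty columns of total width at most~$1$.
Their rectangles can be ordered so that, starting from the empty strip, the \BL\ algorithm places every $r\in C_j$ with $t_r\le h(C_j)$.
Moreover, the strip bottom carries a widest rectangle of each of $C_1,\dots,C_k$, side by side in this order and starting at $x=0$.
\end{corollary}
\begin{proof}
Place these $k$ rectangles first and use them as bases in Lemma~\ref{lem:bases}.
\end{proof}

Columns can also be started on top of an existing packing, at some loss in width.
This is needed only for Theorem~\ref{thm:main}.

\begin{lemma}[Second storey]\label{lem:second}
Let $c\ge0$. Consider a \BL\ packing of height at most~$y$ in which every rectangle $r$ has $x_r+w_r\ge c$.
Let $C_1,\dots,C_k$ be possibly empty columns of unplaced rectangles, each of height at most~$z$, such that
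\[
w(C_2)\le c\qquad\text{and}\qquad w(C_1)+c+3\sum_{j\ge3}w(C_j)\le1.
\]
Then their rectangles can be ordered so that the \BL\ algorithm extends the packing to height at most $y+z$.
\end{lemma}
\begin{proof}
Initially no column has a base.
As long as some column without a base has unplaced rectangles, place a widest unplaced rectangle $r$ from all such columns.
If $t_r>y$, then $r$ becomes the base of its column.
We claim that always $y_r\le y$.

Suppose that there are $i$ bases when $r$ is chosen.
They are the only rectangles that reach above~$y$, and they leave $i+1$ gaps, possibly of length~$0$, on a line just above~$y$.
It suffices to find a gap of length at least~$w_r$.
This is trivial for $i=0$, so let $i\ge1$.
Let $J$ be the set of the $i+1$ indices of the columns of $r$ and of the bases.
Note that all rectangles placed so far in this process have width at least~$w_r$.

If $J=\{1,2\}$ and $b$ is the base, then $w_r\le c$ and $w_b+w_r\le1$.
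If $x_b=0$, the gap to the right of $b$ is long enough.
Otherwise $b$ has a left supporter.
Its right face, which lies at~$x_b$, has $x$-coordinate at least $\min\{c,w_r\}=w_r$. So the gap to the left of $b$ is long enough.

If $J\ne\{1,2\}$, then $J$ contains $l\ge\max\{1,i-1\}$ indices $j\ge3$, and so $2l\ge i$.
The total length of the gaps is at least
\[
w_r+1-\sum_{j\in J}w(C_j)\ \ge\ w_r+2\sum_{j\in J,\,j\ge3}w(C_j)\ \ge\ (i+1)w_r .
\]
This proves the claim.

When the process ends, all bottom faces are at height at most~$y$, and all bases reach above~$y$.
Hence the bases are exposed, and Lemma~\ref{lem:bases} places the remaining rectangles.
\end{proof}

\subsection{Forming Columns}
We sort $\R$ once and for all by decreasing width, breaking ties arbitrarily.
From now on the words \emph{before}, \emph{after}, \emph{prefix}, and \emph{suffix} refer to this sorted order, and not to the order of placement.
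For $S\subseteq\R$ and $v\ge0$, let $S_v=\{r\in S\mid w_r>v\}$.

Imagine the rectangles of $S$ piled up in sorted order.
For $s\ge0$, let $P_S(s)$ be the longest prefix of $S$ of total height at most~$s$.
The next rectangle of $S$ is said to \emph{cover position~$s$}.
We denote its width by $p_S(s)$, and we set $p_S(s)=0$ if $s\ge h(S)$.
Thus $p_S$ is non-increasing, $w(S\setminus P_S(s))=p_S(s)$, and $p_S(s)>v$ if and only if $s<h(S_v)$.
Also
\[
a(S)=\int_0^\infty p_S(s)\,ds=\int_0^1h(S_v)\,dv .
\]
We write $p$ and $P$ for $p_\R$ and $P_\R$.

For $y\ge h_r$, the \emph{size} $g_y(r)$ is the smallest of the numbers $1,\frac12,\frac14,\dots$ that is at least $h_r/y$.
So $g_y(r)<2h_r/y$.
Define $N_y(\varnothing)=0$ and, for $S\neq\varnothing$,
\[
N_y(S)=1+\sum_{r\in S}g_y(r)-\min_{r\in S}g_y(r).
\]
The minimum is attained by a shortest rectangle of~$S$.
Finally, let
\[
\Psi_y(S)=\int_0^1N_y(S_v)\,dv .
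\]

\begin{lemma}\label{lem:ff}
Suppose that all rectangles of $S$ have height at most~$y$.
Go through $S$ in sorted order and put each rectangle into the first column in which the total size stays at most~$1$, opening a new column if necessary.
Then all columns have height at most~$y$, and every rectangle of height more than $y/2$ is alone in its column.
For each $v$, at most $N_y(S_v)$ columns are wider than~$v$.
Hence the total width of the columns is at most
\[
\Psi_y(S)\le w(S)+2a(S)/y .
\]
\end{lemma}
\begin{proof}
The two statements about heights are clear.
The columns wider than $v$ are those opened by the prefix~$S_v$.
Consider the moment when this prefix has been processed, and suppose that there are $k\ge1$ columns.
Let $f_j$ be the unused size of column~$j$, and let $m_j$ be the smallest size in it.
Then $f_j$ is a multiple of~$m_j$, and $f_i<m_j$ for $i<j$.

We show by induction that $f_1+\dots+f_{j-1}<m_j$.
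Let $i<j$ be the last index with $f_i>0$; if there is none, we are done.
Then $m_i\le f_i<m_j$, so both $f_i$ and $m_j$ are multiples of~$m_i$.
Therefore $f_i\le m_j-m_i$, and the induction hypothesis for $i$ gives the claim.

Since $f_k\le1-m_k$, the total unused size is less than~$1$.
It is a multiple of the smallest size $g$ in~$S_v$, so it is at most $1-g$.
This says $k\le N_y(S_v)$.
Integrating over $v$ gives the bound $\Psi_y(S)$ on the total width.
The last inequality follows from $N_y(S_v)\le1+2h(S_v)/y$ for $v<w(S)$.
\end{proof}

Call a nonnegative function $f$ on $[1,2]$ \emph{steady} if $f(y)\le2f(y')$ for all $y,y'\in[1,2]$.
Sums and integrals of steady functions are steady.

\begin{lemma}\label{lem:sizes}
Suppose that $\hmax\le1$.
\begin{enumerate}
\item[(a)] For every $r$, the function $y\mapsto g_y(r)$ is steady, and $\int_1^2g_y(r)\,dy=h_r$.
\item[(b)] For $S'\subseteq S$, the functions $y\mapsto N_y(S)-N_y(S')$ and $y\mapsto\Psi_y(S)-\Psi_y(S')$ are steady.
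\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $2^{-k-1}<h_r\le2^{-k}$ and $z=2^{k+1}h_r\in(1,2]$.
Then $g_y(r)=2^{-k}$ for $1\le y<z$, and $g_y(r)=2^{-k-1}$ for $z\le y\le2$.
The integral is $2^{-k}(z-1)+2^{-k-1}(2-z)=h_r$.

(b) Remove one rectangle $r$ at a time.
If $r$ is the only rectangle, then $N_y$ drops by~$1$.
Otherwise it drops by the size of the taller of $r$ and a shortest remaining rectangle.
These are steady functions.
\end{proof}

\section{The 2-Approximation}\label{sec:two}
This section proves Theorem~\ref{thm:two}.
We describe the construction in Section~\ref{sec:algorithm} and analyze it in Section~\ref{sec:average}.
Throughout, we assume $a(\R)\le1$ and $\hmax\le1$, and we aim at a height $H$ with $1<H\le2$.
Theorem~\ref{thm:two} needs only $H=2$, but Section~\ref{sec:below} uses a slightly smaller value.

\subsection{The Algorithm}\label{sec:algorithm}
Columns alone are not enough, because one flat rectangle of width~$1$ makes its column as wide as the strip.
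We therefore stack the widest rectangles on top of the columns.
A higher stack makes the first column narrower, but it leaves less height for the other columns.
We balance the two effects by averaging over the height of the stack.

First we split $\R$ into a \emph{head} $\K$ and a \emph{tail}~$\T$.
Go through $\R$ in sorted order.
Put a rectangle into $\K$ if $h(\K)$ stays at most~$H$, and into $\T$ otherwise.
A shortest rectangle of $\T_v$ was rejected by a subset of~$\K_v$, so
\begin{equation}\label{eq:star}
h(\K_v)+\hmin(\T_v)>H\qquad\text{whenever }\T_v\ne\varnothing .
\end{equation}
For $y\in[1,H]$ define
\[
B(y)=p(H-y)+\Psi_y(\T).
\]
The function $B$ is a step function with $O(|\R|)$ breakpoints, so it can be minimized on any closed interval in polynomial time.
Algorithm~\ref{alg} gives the ordering, and Figure~\ref{fig} shows the layout behind it.

\begin{algorithm}[ht]
\caption{Ordering by columns and a stack}\label{alg}
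\begin{algorithmic}[1]
\State Split $\R$ into the head $\K$ and the tail $\T$.
\State Choose $y\in[1,H]$ with $B(y)\le1$, and let $C=P(H-y)$.
\State Split $\T$ into columns of height at most $y$ by Lemma~\ref{lem:ff}.
\State Order the column $\K\setminus C$ and these columns by Corollary~\ref{cor:first}.
\State Append the rectangles of $C$.
\end{algorithmic}
\end{algorithm}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.85]
\draw[thick] (0,5.4)--(0,0)--(5,0)--(5,5.4);
\filldraw[fill=blue!20] (0,0) rectangle (1.9,3.4);
\foreach \l/\r in {1.9/3.3,3.3/4.2,4.2/4.8} \filldraw[fill=orange!30] (\l,0) rectangle (\r,3.1);
\filldraw[fill=green!25] (0,3.4) rectangle (4.1,5);
\node at (0.95,1.6) {$\K\setminus C$};
\node at (2.6,1.6) {$\T$};
\node at (2,4.2) {$C$};
\node[left] at (0,5) {$H$};
\node[right] at (5,3.1) {$y$};
\begin{scope}[xshift=7.5cm]
\draw[thick] (0,5.4)--(0,0)--(5,0)--(5,5.4);
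\filldraw[fill=blue!20] (0,0) rectangle (1.9,2.6);
\foreach \l/\r in {1.9/3.1,3.1/4.1,4.1/5} \filldraw[fill=orange!30] (\l,0) rectangle (\r,2.6);
\filldraw[fill=green!25] (0,2.6) rectangle (3.1,4.4);
\filldraw[fill=red!20] (3.1,2.6) rectangle (4,4.3);
\filldraw[fill=red!20] (4.3,2.6) rectangle (4.45,4.3);
\filldraw[fill=green!25] (0,4.4) rectangle (4.8,5);
\node at (1.5,3.5) {$C_1$};
\node at (3.55,3.5) {$C_2$};
\node at (2.4,4.7) {$C_0$};
\end{scope}
\end{tikzpicture}
\caption{The layouts of Section~\ref{sec:two} (left) and Section~\ref{sec:below} (right). The \BL\ packing may look different, but it is not higher.}
\label{fig}
\end{figure}

\begin{lemma}\label{lem:success}
If $B(y)\le1$ for some $y\in[1,H]$, then Algorithm~\ref{alg} gives an ordering with $\hbl\le H$.
\end{lemma}
\begin{proof}
The prefix $C$ has height at most $H-y$, so $C\subseteq\K$.
The column $\K\setminus C$ has width at most $p(H-y)$ and height at most $H-h(C)$.
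The columns of $\T$ have total width at most $\Psi_y(\T)$ and height at most $y\le H-h(C)$.
So Corollary~\ref{cor:first} applies and gives height at most $H-h(C)$.
Stacking $C$ adds at most $h(C)$.
\end{proof}

\subsection{The Proof of the Approximation Ratio 2}\label{sec:average}
It remains to show that a suitable $y$ exists.
Exchanging the order of integration gives
\begin{equation}\label{eq:e}
\int_1^HB(y)\,dy=\int_0^1e(v)\,dv,\quad\text{where}\quad
e(v)=\min\{h(\R_v),H-1\}+\int_1^HN_y(\T_v)\,dy .
\end{equation}
By Lemma~\ref{lem:sizes}(a), every nonempty set $S$ satisfies
\begin{equation}\label{eq:N}
\int_1^HN_y(S)\,dy\le H-1+h(S)-\hmin(S).
\end{equation}

\begin{lemma}\label{lem:average}
We have $e(v)\le h(\R_v)$ for all~$v$, and hence $\int_1^HB(y)\,dy\le a(\R)$.
This holds for every partition $\R=\K\cup\T$ that satisfies~\eqref{eq:star}.
\end{lemma}
\begin{proof}
The inequality is clear if $\T_v=\varnothing$.
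Otherwise \eqref{eq:N}, the bound $2H-2\le H$, and \eqref{eq:star} give
\[
e(v)\le 2H-2+h(\T_v)-\hmin(\T_v)<h(\K_v)+h(\T_v)=h(\R_v).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Scale the heights so that $\max\{a(\R),\hmax\}=1$, and let $H=2$.
By Lemma~\ref{lem:average}, the average of $B$ over $[1,2]$ is at most~$1$.
So $B(y)\le1$ for some~$y$, and Lemma~\ref{lem:success} gives $\hbl\le2$.
\end{proof}

\section{Breaking the Factor 2}\label{sec:below}
We now run the same construction with $H$ slightly below~$2$.
If it fails, then $B$ is only barely above~$1$ for almost all~$y$, so a small saving in width is enough.
We mostly obtain this saving from the space next to the stack, which Algorithm~\ref{alg} ignores.
Section~\ref{sec:setup} makes this precise and separates three cases.
They are treated in Sections~\ref{sec:case1} to~\ref{sec:case3} and combined in Section~\ref{sec:proof}.

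\subsection{Setup of Analysis}\label{sec:setup}
We use the constants
\begin{align*}
\rho&=10^{-2}, & \kappa&=10^{-4}, & \gamma&=10^{-9}, & \sigma&=10^{-10}, & \lambda&=10^{-14},\\
\eta&=10^{-15}, & \alpha&=10^{-26}, & \omega&=10^{-28}, & \epsilon&=10^{-44}, & \delta&=10^{-54},
\end{align*}
and we let $H=2-\delta$.
Our goal is the following statement.

\begin{theorem}\label{thm:decision}
If $\hopt\le1$, then an ordering with $\hbl\le H$ can be computed in polynomial time.
\end{theorem}

So assume $\hopt\le1$, which implies $a(\R)\le1$ and $\hmax\le1$.
Let $\K$, $\T$, and $B$ be as in Section~\ref{sec:algorithm}.
By Lemma~\ref{lem:success} we may assume that
\begin{equation}\label{eq:fail}
B(y)>1\quad\text{for all }y\in[1,H],\qquad\text{and hence}\qquad\int_1^HB(y)\,dy>1-\delta .
\end{equation}
By Lemma~\ref{lem:average}, the integral of the positive function $B-1$ is at most $\delta=\epsilon\sigma$.
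Therefore we can choose $y_0\in[H-\sigma,H]$ and $y_1\in[1,1+\sigma]$ with
\begin{equation}\label{eq:y}
B(y_0)\le1+\epsilon\qquad\text{and}\qquad B(y_1)\le1+\epsilon .
\end{equation}
Let $s_0=H-y_0$ and $s_1=H-y_1$. Then $s_0\le\sigma<s_1<1$.
The next lemma turns a saving on average into a saving at every point.

\begin{lemma}\label{lem:saving}
Let $\Delta$ be steady with $\int_1^H(B(y)-\Delta(y))\,dy\le1-\mu$.
Then $\Delta(y)\ge(\mu-\delta)/2$ for all $y\in[1,H]$.
\end{lemma}
\begin{proof}
By \eqref{eq:fail} we have $\int_1^H\Delta(y)\,dy>\mu-\delta$.
The interval has length less than~$1$, so some value of $\Delta$ is at least $\mu-\delta$.
Now use that $\Delta$ is steady.
\end{proof}

Call a rectangle \emph{tall} if its height is more than $1-\gamma$, and \emph{ordinary} otherwise.
Let $\V$ be the set of tall rectangles and $\Ord$ the set of ordinary ones.
Note that $p_\Ord\le p$.
At least one of the following cases applies.
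\begin{itemize}
\item Case 1: $\int_2^\infty p_\Ord(s)\,ds\ge\lambda$.
\item Case 2: $\int_2^\infty p_\Ord(s)\,ds<\lambda$ and $p(\sigma)\le1-\rho$.
\item Case 3: $p(\sigma)>1-\rho$.
\end{itemize}

\subsection{Much Area Beyond Position 2}\label{sec:case1}
Assume that we are in Case~1.
We will move the narrowest ordinary rectangles into a second storey.
Let $m=p(H)$.
The rectangle that covers position $H$ is the first rectangle of the tail, so $\T_v\ne\varnothing$ if and only if $v<m$.
We first show that there is room next to the stack.

\begin{lemma}\label{lem:window}
We have $p(s_0)+m\le1-\lambda/3$.
\end{lemma}
\begin{proof}
The function $\Delta(y)=\Psi_y(\T)-m=\int_0^m(N_y(\T_v)-1)\,dv$ is steady.
Since $p\ge m$ on $[H-1,H]$ and $\int_2^\infty p\ge\lambda$, we get
\[
\int_1^H(B-\Delta)=\int_0^{H-1}p+(H-1)m\le\int_0^Hp\le1-\lambda .
\]
By Lemma~\ref{lem:saving} and \eqref{eq:y},
\[
p(s_0)+m=B(y_0)-\Delta(y_0)\le1+\epsilon-(\lambda-\delta)/2\le1-\lambda/3.\qedhere
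\]
\end{proof}

Let $X$ be the shortest suffix of $\Ord$ with $a(X)\ge\alpha$.
Let $r^*$ be its first rectangle, and let $c=w_{r^*}$.
As $\alpha\le\lambda$, the rectangle $r^*$ covers position~$2$ of $\Ord$ or comes after the rectangle that does.
Therefore $c\le p_\Ord(2)\le m$, and the ordinary rectangles before $r^*$ have total height more than $2-h_{r^*}\ge1+\gamma$.

\begin{lemma}\label{lem:X}
All tall rectangles after $r^*$ belong to~$\T$, and
\[
p(s_1)+\Psi_{y_1}(\T\setminus X)\le1-\alpha/3 .
\]
\end{lemma}
\begin{proof}
Let $\K^*$ be the set of head rectangles before~$r^*$, and let $r$ be a tall rectangle after~$r^*$.
If $\K^*$ contains all ordinary rectangles before~$r^*$, then $h(\K^*)+h_r>2$.
Otherwise a subset of $\K^*$ has rejected an ordinary rectangle, which is shorter than~$r$.
In both cases $h(\K^*)+h_r>H$, so $r\in\T$.

Every rectangle of $\T\setminus X$ is thus too high to be added to the rectangles of $\K\setminus X$ before it.
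Hence the partition of $\R\setminus X$ into $\K\setminus X$ and $\T\setminus X$ satisfies~\eqref{eq:star}.
Moreover, $p_{\R\setminus X}$ agrees with $p$ on $[0,1]$.
Lemma~\ref{lem:average}, applied to $\R\setminus X$, yields
\[
\int_1^H\bigl(p(H-y)+\Psi_y(\T\setminus X)\bigr)\,dy\le1-\alpha .
\]
We apply Lemma~\ref{lem:saving} to $\Delta(y)=\Psi_y(\T)-\Psi_y(\T\setminus X)$ and obtain
\[
p(s_1)+\Psi_{y_1}(\T\setminus X)\le1+\epsilon-(\alpha-\delta)/2\le1-\alpha/3.\qedhere
\]
\end{proof}

Let $C=P(s_1)$ and $u=h(C)\le s_1$.
Then $C\subseteq\K$, and all rectangles of $C$ are before~$r^*$.
There is one obstacle to building a second storey.
If $u$ is much smaller than~$s_1$, then the column $\K\setminus C$ may be much higher than~$y_1$.
But then the columns of the tail have spare height, and we can use that instead.

\begin{lemma}\label{lem:spare}
If $h(\K_\omega)>u+y_1+2\eta$ and $h(\R_\omega)\ge2+\eta$, then there is an ordering with $\hbl\le H$.
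\end{lemma}
\begin{proof}
Let $\theta=H-u-y_1\ge0$, so that $h(\K_\omega)>H-\theta+2\eta$.
Go through $\T$ in sorted order and put a rectangle into a set $Y$ whenever $h(Y)$ stays at most~$\theta$.
Let $\T'=\T\setminus Y$.
Split $\T'$ into columns by Lemma~\ref{lem:ff} with $y=y_1$, and add $Y$ to the first of them. If $\T'=\varnothing$, then $Y$ is the only column.
These columns have height at most $y_1+\theta=H-u$.
At most $N'_{y_1}(v)$ of them are wider than~$v$, where
\[
N'_y(v)=\max\{N_y(\T'_v),1\}\quad\text{for }v<m,\qquad N'_y(v)=0\quad\text{for }v\ge m .
\]
By Lemma~\ref{lem:sizes}, the function $\Delta(y)=\int_0^1(N_y(\T_v)-N'_y(v))\,dv$ is steady.

Let $e'(v)$ be the expression $e(v)$ from \eqref{eq:e} with $N'_y(v)$ in place of $N_y(\T_v)$.
Then $e'(v)\le e(v)\le h(\R_v)$ for all~$v$.
We claim that $e'(v)\le h(\R_v)-\eta$ for $v<\omega$.
If $\T'_v=\varnothing$, then $e'(v)\le2H-2\le2$, and the claim follows from $h(\R_\omega)\ge2+\eta$.
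Otherwise $h(Y_v)+\hmin(\T'_v)>\theta$ by the choice of~$Y$, and \eqref{eq:N} gives
\begin{align*}
h(\R_v)&=h(\K_v)+h(Y_v)+h(\T'_v)\\
&>H+2\eta+h(\T'_v)-\hmin(\T'_v)\ \ge\ e'(v)+2\eta .
\end{align*}

It follows that $\int_1^H(B-\Delta)\le1-\eta\omega$.
By Lemma~\ref{lem:saving}, $\Delta(y_1)\ge(\eta\omega-\delta)/2\ge\epsilon$.
So our columns and the column $\K\setminus C$ have total width at most $B(y_1)-\Delta(y_1)\le1$.
They all have height at most $H-u$.
Apply Corollary~\ref{cor:first} and stack~$C$.
\end{proof}

If Lemma~\ref{lem:spare} does not apply, then the first storey can be kept low.
Let
\[
y^*=\min\{y_1+2\eta,\ H-u\}\ \ge\ y_1 .
\]

\begin{lemma}\label{lem:low}
Suppose that $h(\K_\omega)\le u+y_1+2\eta$ or $h(\R_\omega)<2+\eta$.
Then $\R\setminus(C\cup X)$ can be split into columns of height at most $y^*$ and total width at most~$1$, such that every tall rectangle after $r^*$ is alone in its column.
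\end{lemma}
\begin{proof}
Let $E=\K\setminus(\K_\omega\cup C\cup X)$.
As $h(E)\le2$, the sizes $g_{y_1}(r)$ for $r\in E$ sum to at most~$4$.
So adding rectangles of $E$ to any set increases $N_{y_1}$ by at most~$5$.
Note also that $w(E)\le\omega$.

First suppose that $h(\K_\omega)\le u+y_1+2\eta$.
We use $\K_\omega\setminus(C\cup X)$ as one column. It has width at most $p(s_1)$.
If it is nonempty, then $C\subseteq\K_\omega$, so its height is at most $h(\K_\omega)-u\le y^*$.
We split the remaining set $(\T\setminus X)\cup E$ by Lemma~\ref{lem:ff} with $y=y_1$.
By Lemma~\ref{lem:X}, the total width is at most
\[
p(s_1)+\Psi_{y_1}(\T\setminus X)+5\omega\le1-\alpha/3+5\omega\le1 .
\]

Now suppose that $h(\K_\omega)>u+y_1+2\eta$, and hence $h(\R_\omega)<2+\eta$.
Then $y^*=y_1+2\eta$.
The rectangles wider than $\omega$ contribute at most $\eta$ to $\int_2^\infty p_\Ord$.
So the ordinary rectangles of width at most $\omega$ have area at least $\lambda-\eta\ge\alpha$, which implies $c\le\omega$.
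We split $\R_\omega\setminus C$ into the two columns
\[
D_1=P(u+y^*)\setminus C\qquad\text{and}\qquad D_2=\R_\omega\setminus P(u+y^*).
\]
We have $h(D_1)\le y^*$ and $w(D_1)\le p(s_1)$.
The column $D_1$ contains the rectangle that covers position~$s_1$, so
\[
h(D_2)<2+\eta-s_1=y_1+\delta+\eta\le y^*.
\]
Moreover, $w(D_2)\le p(1+\eta)$.
For $m\le v<p(1+\eta)$ we have $\T_v=\varnothing$ and $h(\R_v)>1+\eta$, so $e(v)\le h(\R_v)-\eta$.
Comparing \eqref{eq:e} with \eqref{eq:fail} shows that $p(1+\eta)\le m+\delta/\eta$.

The set $G$ of the remaining rectangles satisfies $G\subseteq(\T\setminus X)\cup E$ and $w(G)\le\omega$.
We split it by Lemma~\ref{lem:ff} with $y=y_1$.
For $\omega\le v<m$, the set $G_v$ is empty, but $(\T\setminus X)_v=\T_v$ is not.
Hence $\Psi_{y_1}(G)\le\Psi_{y_1}(\T\setminus X)+5\omega-(m-\omega)$.
By Lemma~\ref{lem:X}, the total width is at most $1-\alpha/3+6\omega+\delta/\eta\le1$.

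Finally, a tall rectangle after $r^*$ lies in $\T\setminus X$ and has width at most~$c$.
In both cases it is therefore assigned by Lemma~\ref{lem:ff}.
It is alone in its column because $1-\gamma>y_1/2$.
\end{proof}

\begin{lemma}\label{lem:case1}
In Case~1 there is an ordering with $\hbl\le H$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:spare} we may assume that Lemma~\ref{lem:low} applies.
Pack its columns by Corollary~\ref{cor:first}, with the widest column on the left.

We check that every placed rectangle $r$ has $x_r+w_r\ge c$.
This is clear if $r$ is before~$r^*$.
Otherwise $r$ is tall and alone in its column, so it lies on the strip bottom.
The leftmost rectangle on the strip bottom has width at least~$c$, because $C$ does not contain all rectangles before~$r^*$.
So the inequality holds in this case too.

For the second storey, let $C_0=P(s_0)$ and $C_1=C\setminus C_0$. Then $w(C_1)\le p(s_0)$.
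Let $C_2$ consist of $r^*$ and all other rectangles of $X$ that are wider than $\alpha/\sigma$.
Since $a(X\setminus\{r^*\})<\alpha$, we have $h(C_2)\le1-\gamma+\sigma$. Also $w(C_2)=c\le m$.
Lemma~\ref{lem:ff} splits $X\setminus C_2$ into columns of height at most $1-\gamma$ and total width at most $\alpha/\sigma+3\alpha$.
By Lemma~\ref{lem:window},
\[
w(C_1)+c+3(\alpha/\sigma+3\alpha)\le1-\lambda/3+3\alpha/\sigma+9\alpha\le1 .
\]
So we can apply Lemma~\ref{lem:second} and then stack~$C_0$.
As $h(C_0)\le\sigma$, the final height is at most
\[
\max\{y^*+u,\ y^*+1-\gamma+2\sigma\}\le\max\{H,\ 2-\gamma+3\sigma+2\eta\}=H.\qedhere
\]
\end{proof}

\subsection{Little Area Beyond Position 2}\label{sec:case2}
Assume that we are in Case~2.
Let $t$ be the total width of the tall rectangles, and define
\[
w_1=p_\Ord(1-\sigma)\qquad\text{and}\qquad w_2=p_\Ord(7/5).
\]
An optimum packing certifies that columns of these widths fit next to the tall rectangles, unless they are very narrow.

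\begin{lemma}\label{lem:exact}
We have $t\le1$.
If $w_1>\kappa$, then $t+w_1\le1$.
If $w_2>\kappa$, then $t+w_1+w_2\le1$.
\end{lemma}
\begin{proof}
Fix a packing of height at most~$1$.
We consider horizontal lines at heights in $[0,1]$, ignoring the finitely many that contain a top or bottom face.
Call a line \emph{central} if its height is in $(\gamma,1-\gamma)$.
A central line meets all tall rectangles, so $t\le1$.
Any line meets at most $1/\kappa$ rectangles wider than~$\kappa$.

Let $S_1$ be the prefix of $\Ord$ that ends with the rectangle covering position $1-\sigma$.
Define $S_2$ in the same way for position~$7/5$.
Suppose that $w_1>\kappa$ and $t+w_1>1$.
Then no central line meets~$S_1$, so $1-\sigma<h(S_1)\le2\gamma/\kappa$, which is false.

Suppose that $w_2>\kappa$ and $t+w_1+w_2>1$.
Then a central line that meets a rectangle of $S_1$ meets no other rectangle of $S_2\supseteq S_1$.
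Let $\mu$ be the measure of the set of central lines that meet~$S_1$.
We get $1-\sigma<h(S_1)\le\mu+2\gamma/\kappa$, and therefore
\[
\frac75<h(S_2)\le\mu+\frac{1-\mu}{\kappa}\le1+\frac\sigma\kappa+\frac{2\gamma}{\kappa^2}<1.3 ,
\]
a contradiction.
\end{proof}

\begin{lemma}\label{lem:case2}
In Case~2 there is an ordering with $\hbl\le H$.
\end{lemma}
\begin{proof}
Go through $P_\Ord(2+\sigma)$ in sorted order and distribute its rectangles over three new columns $C$, $D_1$, and~$D_2$.
A rectangle goes to $C$ if $h(C)$ stays at most $1-\sigma$.
Otherwise it goes to $D_1$ if $h(D_1)$ stays at most~$1$, and to $D_2$ if not.
Then $C\supseteq P_\Ord(1-\sigma)$, so $w(D_1)\le w_1$.

Suppose that $D_2\neq\varnothing$, and let $r$ be its first rectangle.
Let $f$ and $f'$ be the heights of $C$ and $D_1$ when $r$ is considered.
At that time $D_1$ is nonempty, so
\[
f+f'>1-\sigma,\qquad f+h_r>1-\sigma,\qquad f'+h_r>1 .
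\]
Adding these inequalities gives $f+f'+h_r>3/2-\sigma>7/5$, and hence $w(D_2)\le w_2$.
The first inequality gives $h(D_2)\le1+2\sigma$.
The third gives $f'>\gamma$, and hence $h(C)+h(D_2)\le2+\sigma-\gamma$.
Thus, whether or not $D_2$ is empty, the number $y^*=\max\{1,h(D_2)\}$ satisfies
\[
y^*\le1+2\sigma\qquad\text{and}\qquad y^*+h(C)\le H .
\]

The first storey has one column for each tall rectangle, and it has the column $D_i$ for each $i\in\{1,2\}$ with $w_i>\kappa$.
By Lemma~\ref{lem:exact} and Corollary~\ref{cor:first}, it can be packed with height at most~$y^*$.

Let $G$ be the set of unplaced rectangles outside~$C$.
The ordinary rectangles outside $P_\Ord(2+\sigma)$ have width at most $p_\Ord(2+\sigma)\le\lambda/\sigma=\kappa$ and total area at most $\kappa+\lambda$.
Each unused column $D_i$ has width at most $\kappa$ and area at most $\kappa(1+2\sigma)$.
So $w(G)\le\kappa$ and $a(G)\le3.1\kappa$.
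Lemma~\ref{lem:ff} splits $G$ into columns of height at most $1-\gamma$ and total width at most~$8\kappa$.

Let $C_0=P_\Ord(\sigma)$ and $C_1=C\setminus C_0$.
Then $w(C_1)\le p(\sigma)\le1-\rho$.
Since $24\kappa\le\rho$, Lemma~\ref{lem:second} applies to $C_1$ and the columns of~$G$, with $c=0$ and $C_2=\varnothing$.
After stacking~$C_0$, the height is at most
\[
\max\{y^*+h(C),\ y^*+1-\gamma+\sigma\}\le\max\{H,\ 2-\gamma+3\sigma\}=H.\qedhere
\]
\end{proof}

\subsection{Very Wide Rectangles}\label{sec:case3}
In Case~3 there may be no room next to the stack.
But then very wide rectangles make up almost all of the area.

\begin{lemma}\label{lem:case3}
In Case~3 there is an ordering with $\hbl\le1.87$.
\end{lemma}
\begin{proof}
We have $p(s_0)\ge p(\sigma)>1-\rho$, so $\Psi_{y_0}(\T)<\rho+\epsilon$ by~\eqref{eq:y}.
Since $y\mapsto\Psi_y(\T)$ is steady, it follows that $\Psi_1(\T)<3\rho$.
Now $B(1)>1$ gives $p(1-\delta)>1-3\rho$.
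So the set $Z=\R_{1-3\rho}$ has $h(Z)>1-\delta$, and therefore $a(\R\setminus Z)\le4\rho$.
No two rectangles of $Z$ fit side by side, so $h(Z)\le1$.

We split $\R\setminus Z$ into three sets.
The set $L$ contains the rectangles of height more than~$3/4$. Their total width $t$ is at most $16\rho/3$.
The set $M$ contains the other rectangles of width more than~$1/3$, so $h(M)\le12\rho$.
By Lemma~\ref{lem:ff}, the rest forms columns of height at most $3/4$ and total width at most $1/3+32\rho/3$.
Apply Corollary~\ref{cor:first} to one column for each rectangle of~$L$, followed by these columns.
Then $L$ lies in $[0,t]\times[0,1]$, and all other placed rectangles end at height at most~$3/4$.

Next place the set $Z_1=\{r\in Z\mid w_r\le1-t\}$ in any order.
Each of its rectangles fits to the right of $L$ and above all previously placed rectangles outside~$L$.
So the height is now at most $\max\{1,3/4+h(Z_1)\}$.

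In a packing of height at most~$1$, every horizontal line at a height in $(1/4,3/4)$ meets all rectangles of~$L$.
Hence it meets no rectangle of $Z_2=Z\setminus Z_1$, and so $h(Z_2)\le1/2$.
Stacking $Z_2$ and $M$ gives height at most $\max\{3/2,\,3/4+h(Z)\}+12\rho\le1.87$.
\end{proof}

\subsection{The Proof of the Approximation Ratio Below 2}\label{sec:proof}
Lemmas~\ref{lem:case1}, \ref{lem:case2}, and~\ref{lem:case3} cover all cases.
Every set in their proofs is computed from the instance in polynomial time; an optimum packing occurs only in the analysis.
This proves Theorem~\ref{thm:decision}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $L=\max\{a(\R),\hmax\}$. By Theorem~\ref{thm:two}, $L\le\hopt\le2L$.
For a guess $T\in[L,2L]$, divide all heights by $T$ and run the construction of Theorem~\ref{thm:decision}.
Call $T$ \emph{successful} if the construction goes through and gives height at most $(2-\delta)T$ in the original scale.
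Every $T\ge\hopt$ is successful.

We bisect $[L,2L]$, keeping the right endpoint successful and the left endpoint at most~$\hopt$.
After $O(\log(1/\delta))$ steps we have a successful guess $T\le(1+\delta/4)\hopt$.
Its ordering satisfies
\[
\hbl\le(2-\delta)(1+\delta/4)\,\hopt\le(2-\delta/2)\,\hopt\le(2-10^{-55})\,\hopt.\qedhere
\]
\end{proof}

\subsection{Final Remarks}\label{sec:remarks}
The factor~$2$ in Theorem~\ref{thm:two} cannot be lowered for any algorithm.
Take $n\ge2$ rectangles of height~$1$ and width $1/2+1/n$.
Then $\hopt=n$, while $\max\{a(\R),\hmax\}=n/2+1$.
So Theorem~\ref{thm:main} has to use more about an optimum packing than its area and $\hmax$.
This happens in Lemmas~\ref{lem:exact} and~\ref{lem:case3}, and nowhere else in the proof of Theorem~\ref{thm:decision}.

Our orderings are not obtained by sorting with respect to a fixed key, since they are built while the \BL\ algorithm is simulated.
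In particular, our results say nothing new about the $\FQW$-ordering, whose ratio is still only known to lie between $2$ and~$13/6$.

\section{Conclusion}
We have shown that the \BLA\ matches Steinberg's bound $2\max\{A/W,\hmax\}$ when the rectangles are suitably ordered, and that its best approximation ratio is strictly below~$2$.
The main tool is that the algorithm can imitate packings into columns, which turns the search for an ordering into a one-dimensional packing problem.

The exact ratio remains open.
For the best ordering it lies between $4/3$~\cite{HZ24} and $2-10^{-55}$.
For orderings that are computable in polynomial time, the lower bound rises to $3/2$ unless P${}={}$NP.
Our argument saves only a small amount on instances where the averaging is nearly tight, so we expect that a ratio close to $5/3$ needs further ideas.

\end{document}
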